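\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hD}{\widehat D}
\newcommand{\bn}{\overline\nabla}
\newcommand{\Mx}{M_{\mathrm{ext}}}
\newcommand{\Lif}{\mathrm{Lif}^{n,1}_z}

\begin{document}

\title[Positive energy theorems for Lifshitz initial data]{Positive energy theorems for asymptotically Lifshitz initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy of an asymptotically Lifshitz initial data set with toroidal infinity is nonnegative, and vanishes only for slices of the Lifshitz spacetime. We treat both standard models of Lifshitz holography, namely gravity coupled to a massive vector field and Einstein--Maxwell--dilaton gravity. No symmetry is assumed. The underlying manifold is spin, with the periodic structure at infinity, and may have horizons and arbitrary other complete ends. In $3+1$ dimensions the results hold for every dynamical exponent $z>1$. In higher dimensions they hold for an explicit range of exponents, and for all exponents if the magnetic field satisfies $B\wedge B=0$.
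\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive energy theorem identifies the ground state of a gravitational theory: among all initial data with a given behaviour at infinity, the slices of one model spacetime have the least energy. For Minkowski space this goes back to Schoen--Yau \cite{SY} and Witten \cite{Wi}, and Witten's argument was soon extended to electromagnetic fields \cite{GH} and to black holes \cite{GHHP}. The anti-de Sitter case is treated in \cite{Wa,CH,Ma,CMT}. We refer to \cite{WX,Ra} for charged versions and to \cite{CW,GT} for recent work covering toroidal infinities.

Much less is known about the \emph{Lifshitz spacetimes}
\[
-r^{2z}dt^2+r^{-2}dr^2+r^2|dx|^2,\qquad z>1,
\]
proposed by Kachru, Liu and Mulligan \cite{KLM} as gravitational duals of critical points with the anisotropic scaling $t\mapsto\lambda^zt$, $x\mapsto\lambda x$. These metrics are not Einstein. They are supported either by a massive vector field or by a Maxwell field and a dilaton \cite{Ta}, and the matter fields do not decay at infinity. As a result the energy \cite{RS,CM} contains a matter term with no sign, and the lapse $r^z$ is not a static potential of the hyperbolic slices. The anti-de Sitter theorems therefore do not apply.

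Whether the Lifshitz spacetime minimizes the energy was questioned by Copsey and Mann \cite{CM}. They pointed out that the spinors required by the usual proofs do not exist for these asymptotics, and that similar modifications of stable backgrounds have Hamiltonians unbounded from below. Their study of the constraint equations is confined to data with maximal transverse symmetry. Linearized fluctuations are analysed in \cite{RS,AR}. To our knowledge, no positivity result was available for nonlinear data without symmetry.

In this paper we prove such a result in both models, together with the corresponding rigidity; see Theorems \ref{thmA} and \ref{thmB}. The main point is that, although these models are not assumed to come from supergravity, their initial data carry a spinor connection for which the Lifshitz spacetime has parallel sections and whose Weitzenb\"ock curvature is, in $3+1$ dimensions, a sum of squares. The same connection serves both models. It is a version of the Gibbons--Hull connection \cite{GH} in which the electromagnetic coupling and the curvature scale are detuned by amounts depending on $z$.

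The idea of completing squares in a theory without supersymmetry is due to Boucher \cite{Bo} and Townsend \cite{To} for scalar fields, and was developed for Einstein--Maxwell--dilaton theories in \cite{NS}. Killing spinors for Lifshitz solutions of particular supergravity theories were found in \cite{CF,HPZ,LW}. Our treatment of the inner boundary follows \cite{GHHP} for horizons, and Almaraz, de Lima and Mari \cite{ALM} for the pairing of MIT bag conditions with a boundary energy condition. The remaining ends are handled with a potential that blows up far away, as in Cecchini--Zeidler \cite{CZ}.

In spatial dimension $n\geq4$ the curvature term contains a multiple of $B\wedge B$, which we can absorb only for certain $z$. We do not know whether positivity holds for the remaining exponents when $B\wedge B\neq0$. Our results concern initial data only, and do not address the evolution problem discussed in \cite{CM}.

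The paper is organized as follows. Section \ref{sec:state} contains the definitions and the two theorems, and Section \ref{sec:energy} identifies our energy with the Hamiltonian one. In Section \ref{sec:spin} we introduce the connection and compute its integral formula. Theorem \ref{thmA} is proved in Section \ref{sec:proca}, and Section \ref{sec:dil} gives the changes needed for Theorem \ref{thmB}.

\section{Statement of results}\label{sec:state}

Fix an integer $n\geq3$ and a real number $z>1$, and set
\[
m=n-1,\qquad a=z+m-1,\qquad b=z-1.
\]
Indices range over $1\leq i,j,l\leq n$ and $1\leq A,B\leq m$, and repeated indices are summed. Writing $r=e^s$, the Lifshitz spacetime $\Lif$ is $\mathbb R^{n+1}$ with the metric
\[
\overline g_0=-e^{2zs}dt^2+g_0,\qquad g_0=ds^2+e^{2s}|dx|^2 .
\]
For a two-form we put $|F|^2=\frac12F_{\alpha\beta}F^{\alpha\beta}$. The \emph{massive vector model} has the Lagrangian
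\[
R_{\overline g}-2\Lambda-bz|F|^2-bm|A|^2,\qquad F=z^{-1}dA,\qquad 2\Lambda=-(za+m^2).
\]
After rescaling $A$ by $\sqrt{2b/z}$, this is the Einstein--Proca Lagrangian of \cite{Ta,RS,CM}, with squared mass $mz$. The \emph{dilaton model} \cite{Ta} has the Lagrangian
\[
R_{\overline g}-2\Lambda-b(z+m)|F|^2-bm|d\chi|^2,\qquad F=e^{-m\chi}dA,\qquad 2\Lambda=-a(a+1),
\]
where $A$ need only be defined locally. The metric $\overline g_0$ solves the first model with $A=e^{zs}dt$ and the second with $\chi=s$. In both cases $F=e^{zs}ds\wedge dt$.

A spacelike hypersurface $M$ with future unit normal $e_0$ inherits a metric $g$, a second fundamental form $k(X,Y)=\overline g(\bn_Xe_0,Y)$, an electric field $E=F(\cdot,e_0)$ and a magnetic field $B=F|_{TM}$. It also inherits a function $u$ and a one-form $w$. These are $u=A(e_0)$, $w=A|_{TM}$ in the first model, and $u=e_0(\chi)$, $w=d\chi|_{TM}$ in the second. We identify vectors and one-forms by means of $g$.

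\begin{definition}
An \emph{initial data set} is a smooth Riemannian $n$-manifold $(M,g)$ with smooth fields $k,E,B,u,w$ (and $\chi$, in the dilaton model) as above, subject to
\begin{align}
\dv E&=mu, & zB&=dw &&\text{(massive vector)},\label{gaussP}\\
\dv E&=m\langle E,w\rangle, & dB&=-m\,w\wedge B,\quad w=d\chi &&\text{(dilaton)}.\label{gaussD}
\end{align}
Let $c=z$ in the first case and $c=z+m$ in the second, and put $P=B(\cdot,E)$. Define $\mu$ and $J$ by
\begin{equation}\label{constr}
\begin{split}
R_g+(\tr k)^2-|k|^2&=2\Lambda+bc\,(|E|^2+|B|^2)+bm\,(u^2+|w|^2)+2\mu,\\
\dv k-d\tr k&=-bc\,P+bm\,uw+J .
\end{split}
\end{equation}
The \emph{interior dominant energy condition} (DEC) is the inequality $\mu\geq|J|$.
\end{definition}

Thus $\mu$ and $J$ describe any additional neutral matter. They vanish for solutions of the models themselves.

Along a component $\Sigma$ of $\partial M$, let $\nu$ be the unit normal pointing out of $M$, let $H=\dv_\Sigma\nu$, and write $E_\nu=\langle E,\nu\rangle$.

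\begin{definition}
We call $\Sigma$ a \emph{horizon} if, for some constant $\epsilon\in\{\pm1\}$,
\begin{equation}\label{horizon}
H+\epsilon\tr_\Sigma k\geq0,
\end{equation}
and a \emph{wall} if
\begin{equation}\label{wall}
H+a\geq\big(b^2E_\nu^2+|k(\nu,\cdot)^\top|^2\big)^{1/2}.
\end{equation}
The \emph{boundary DEC} holds if every component of $\partial M$ is a horizon or a wall.
\end{definition}

Condition \eqref{horizon} says that $\Sigma$ is weakly future or past trapped. Condition \eqref{wall} is the tangential boundary DEC of \cite{ALM} with tension and charge terms added. It is an equality on the boundary of the region $\{t=0,\ s\geq0\}$ of $\Lif$.

Let $T$ be a flat $m$-torus, so that $g_0$ descends to $\mathbb R\times T$. Put $(u_0,w_0)=(1,0)$ in the massive vector model and $(u_0,w_0)=(0,ds)$ in the dilaton model.

\begin{definition}\label{def:asy}
An initial data set is \emph{asymptotically Lifshitz} if $M$ is connected and complete, $\partial M$ is compact (possibly empty), and $M$ has an end $\Mx\cong[s_0,\infty)\times T$, disjoint from $\partial M$, on which the following hold:
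\begin{enumerate}
\item for some $\tau>(z+m)/2$, with norms and derivatives taken with respect to $g_0$,
\[
|g-g_0|+|\nabla g|+|k|+|E-ds|+|B|+|u-u_0|+|w-w_0|=O(e^{-\tau s}),
\]
and also $\chi-s=O(e^{-\tau s})$ in the dilaton model;
\item $e^{zs}\mu\in L^1(\Mx)$.
\end{enumerate}
We say that $M$ is \emph{periodically spin} if it has a spin structure to which the frame $(e^{-s}\partial_{x^1},\dots,e^{-s}\partial_{x^m},\partial_s)$ lifts over $\Mx$.
\end{definition}

Nothing is assumed about the other ends of $M$. On $\Mx$ we write $T_r=\{s=r\}$, and we let $\nu$ and $H$ be the unit normal of $T_r$ pointing to infinity and the corresponding mean curvature.

\begin{definition}
The \emph{energy} of an asymptotically Lifshitz initial data set is
\begin{equation}\label{energy}
\mathcal E=\lim_{r\to\infty}2\int_{T_r}e^{zs}\big(a-bE_\nu-H\big)\,dA .
\end{equation}
\end{definition}

The limit is shown to exist in the course of the proofs; see Lemma \ref{lem:test}. The slice $t=0$ of $\Lif$ has $E_\nu=1$ and $H=m=a-b$, so its energy is zero.

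\begin{theorem}\label{thmA}
Consider an asymptotically Lifshitz initial data set for the massive vector model which is periodically spin and satisfies the interior and boundary DECs. Assume that $n=3$, or that $z\leq2$, or that $B\wedge B=0$. Then
\[
\mathcal E\geq0 .
\]
If $\mathcal E=0$, then no component of $\partial M$ is a horizon, and the universal cover of $M$ admits a spacelike immersion into $\Lif$ which induces the given data. If moreover $\partial M=\emptyset$, this immersion is an embedding onto an entire graph $t=t(s,x)$.
\end{theorem}

\begin{theorem}\label{thmB}
Consider an asymptotically Lifshitz initial data set for the dilaton model which is periodically spin and satisfies the interior and boundary DECs. Assume that $n=3$, or that $m+\frac1n<z\leq m+2$, or that $B\wedge B=0$. Then all the conclusions of Theorem \ref{thmA} hold.
\end{theorem}

\begin{remark}
The manifolds $\mathbb R\times T$ and $[0,\infty)\times T$ are periodically spin, as are their connected sums with closed spin manifolds. The theorems thus cover deformations of the Lifshitz slice of any size, as well as exteriors of black branes. Some topological condition is to be expected, since for $z=1$ the AdS soliton has negative energy \cite{HM}.
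\end{remark}

\begin{remark}
The bound on $\tau$ is the counterpart of the condition $\tau>n/2$ familiar for $z=1$. For the massive vector model with $n=3$, the static linearized scalar modes decay like $r^{-(z+2)}$ and $r^{-(z+2\pm\beta_z)/2}$, where $\beta_z^2=9z^2-20z+20$; see \cite{RS,AR}. Our condition admits the energy mode and the faster of the other two. It excludes the slower one, which is the source term in the holographic dictionary.
\end{remark}

\section{The energy}\label{sec:energy}

We check here that \eqref{energy} is the surface term of the Hamiltonian. Let $f=g-g_0$ and $V=e^{zs}$, let $dA_0$ be the area element induced on $T_r$ by $g_0$, and set
\[
\mathbb U=V(\dv f-d\tr f)-f(\nabla V,\cdot)+(\tr f)\,dV ,
\]
with all operations taken with respect to $g_0$.

\begin{proposition}
As $r\to\infty$, the expression under the limit in \eqref{energy} differs by $o(1)$ from
\begin{equation}\label{ham}
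\int_{T_r}\mathbb U(\partial_s)\,dA_0-2b\,e^{zr}\Big(\int_{T_r}E_\nu\,dA-\int_{T_r}dA_0\Big).
\end{equation}
In the dilaton model, the second term may be replaced by $-2bm\int_{T_r}V(\chi-s)\,dA_0$.
\end{proposition}

\begin{proof}
Let $\tr^\top f$ be the trace of $f$ along $T_r$. Up to errors $O(e^{-2\tau r})$, the first variation formulas give $dA/dA_0=1+\frac12\tr^\top f$ and
\[
2(H-m)=(d\tr f-\dv f)(\partial_s)-\tr^\top f-\dv_{T_r}\big(f(\partial_s,\cdot)^\top\big).
\]
The errors contribute $O(e^{(z+m-2\tau)r})=o(1)$ to the integrals. Since $\partial_sV=zV$, the two terms of \eqref{ham} are, up to $o(1)$,
\[
\int_{T_r}V\big(2(m-H)+b\tr^\top f\big)dA_0\quad\text{and}\quad-\int_{T_r}V\big(2b(E_\nu-1)+b\tr^\top f\big)dA_0 .
\]
Adding them proves the first claim. In the dilaton model, $\int_{T_r}e^{-m\chi}E_\nu\,dA$ is independent of $r$ by \eqref{gaussD}, and so equals its limit $|T|$. Expanding $e^{-m(\chi-s)}$ gives the second claim.
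\end{proof}

For the massive vector model, \eqref{ham} is the surface term \cite[(3.20)]{CM} linearized at the Lifshitz background, in units where $16\pi G=1$. In the dilaton model the second term is the usual contribution of a scalar field at fixed charge. For instance, the dilaton black branes have
\[
g=h^{-1}ds^2+e^{2s}|dx|^2,\qquad h=1-e^{(z+m)(s_*-s)},\qquad E=h^{-1/2}ds,\qquad\chi=s,
\]
and energy $\mathcal E=m\,e^{(z+m)s_*}|T|$.

\section{Spinors and the modified Dirac--Witten operator}\label{sec:spin}

Let $S_0$ be the complex spinor bundle of $(M,g)$ and put $S=S_0\oplus S_0$. For a vector $X$, let $\gamma_X$ act on the two summands as $\ii X\cdot$ and $-\ii X\cdot$, where $\ii=\sqrt{-1}$. Then $\gamma_X$ is Hermitian and $\gamma_X^2=|X|^2$. The doubling is needed only in Lemma \ref{lem:faith}.

We work on $\mathbb S=S\otimes\mathbb C^2$. The Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, with $\sigma_1\sigma_2=\ii\sigma_3$, act on the second factor and commute with every $\gamma_X$. In an orthonormal frame we write $\gamma_i=\gamma_{e_i}$, and we denote antisymmetrized products by $\gamma_{ij}$, $\gamma_{ijl}$. The Lichnerowicz formula reads $\gamma_{ij}\nabla_i\nabla_j=-\frac14R_g$.

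Given a smooth function $\lambda\geq1$, consider the Hermitian endomorphisms
\begin{gather*}
\beta=\tfrac\ii2B_{jl}\gamma_{jl},\qquad\beta_i=\tfrac\ii2B_{jl}\gamma_{ijl},\qquad\Theta=\beta^2-|B|^2,\\
\Phi=\gamma_E\sigma_3+\beta\sigma_2,\qquad L_\lambda=\Phi-\lambda\sigma_3 .
\end{gather*}
Note that $\Theta$ is a multiple of the Clifford action of $B\wedge B$. In particular $\Theta=0$ if $n=3$.

\begin{lemma}\label{lem:cliff}
There hold
\begin{gather}
\beta_i=\gamma_i\beta-\ii B_{ij}\gamma_j=\beta\gamma_i+\ii B_{ij}\gamma_j,\label{cl1}\\
\gamma_i\beta_i=\beta_i\gamma_i=(m-1)\beta,\qquad\beta_i\beta_i=(m-3)\beta^2+2|B|^2,\label{cl2}\\
\Phi^2=|E|^2+\beta^2-2\gamma_P\sigma_1,\qquad L_\lambda^2=\Phi^2-2\lambda\gamma_E+\lambda^2\geq\Theta.\label{cl3}
\end{gather}
\end{lemma}

\begin{proof}
The identity $\gamma_i\gamma_{jl}=\gamma_{ijl}+\delta_{ij}\gamma_l-\delta_{il}\gamma_j$ and its adjoint give \eqref{cl1}. Then \eqref{cl2} follows from $\ii B_{ij}\gamma_i\gamma_j=2\beta$ and $B_{ij}B_{il}\gamma_j\gamma_l=2|B|^2$; for the last identity, multiply the second expression in \eqref{cl1} by the first.

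By \eqref{cl1}, $[\gamma_E,\beta]=-2\ii\gamma_P$. Hence $[\gamma_E,\beta]\sigma_3\sigma_2=-2\gamma_P\sigma_1$, which gives the equalities in \eqref{cl3}. Finally,
\[
L_\lambda^2-\Theta=|E|^2+|B|^2+\lambda^2-2(\lambda\gamma_E+\gamma_P\sigma_1).
\]
Since $P\perp E$ and $|P|\leq|B||E|$, we have
\[
(\lambda\gamma_E+\gamma_P\sigma_1)^2=\lambda^2|E|^2+|P|^2\leq|E|^2(\lambda^2+|B|^2).
\]
Therefore $L_\lambda^2-\Theta\geq\big(|E|-\sqrt{\lambda^2+|B|^2}\big)^2\geq0$.
\end{proof}

Let $\pi=k-(\tr k)g$, and define the Hermitian endomorphisms
\begin{equation}\label{ZW}
\begin{split}
Z_i&=(a\lambda\gamma_i-bE_i)\sigma_3+\pi_{ij}\gamma_j\sigma_1+b\beta_i\sigma_2,\\
W&=\gamma_iZ_i=(na\lambda-b\gamma_E)\sigma_3-m(\tr k)\sigma_1+b(m-1)\beta\sigma_2 .
\end{split}
\end{equation}

\begin{definition}
The \emph{modified connection} and the \emph{modified Dirac--Witten operator} are
\[
\hn^\lambda_i=\nabla_i+\mathcal A_i,\qquad\mathcal A_i=\tfrac12\big(Z_i-\tfrac1m\gamma_iW\big),\qquad\hD^\lambda=\gamma_i\hn_i^\lambda .
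\]
We drop $\lambda$ from all notation when $\lambda\equiv1$.
\end{definition}

Using \eqref{cl1} and $a=b+m$, we find
\begin{equation}\label{conn}
2\mathcal A_i=k_{ij}\gamma_j\sigma_1-\lambda\gamma_i\sigma_3-b\big(E_i\sigma_3+\ii B_{ij}\gamma_j\sigma_2\big)+\tfrac bm\gamma_iL_\lambda .
\end{equation}

Along a hypersurface $\Sigma$ with unit normal $\nu$ and second fundamental form $\mathrm{II}=\nabla\nu$, the connection $\nabla^\Sigma_A=\nabla_A-\frac12\mathrm{II}_{AB}\gamma_B\gamma_\nu$ commutes with $\gamma_\nu$. Hence $D^\Sigma=\gamma_\nu\gamma_A\nabla^\Sigma_A$ anticommutes with $\gamma_\nu$.

\begin{proposition}\label{prop:int}
Let $K\subset M$ be a smooth compact domain with outward normal $\nu$. For every smooth section $\psi$ of $\mathbb S$,
\begin{equation}\label{int}
\int_K|\hD^\lambda\psi|^2=\int_K\big(|\hn^\lambda\psi|^2+\langle\mathcal R_\lambda\psi,\psi\rangle\big)+\int_{\partial K}\mathcal B_\lambda(\psi),
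\end{equation}
where
\begin{align*}
4\mathcal R_\lambda&=R_g+2\nabla_iZ_i+\tfrac1mW^2-Z_iZ_i,\\
\mathcal B_\lambda(\psi)&=\re\langle D^{\partial K}\psi,\psi\rangle+\tfrac12\langle(H-Z_\nu)\psi,\psi\rangle .
\end{align*}
\end{proposition}

\begin{proof}
We have $\gamma_j\mathcal A_j=-W/2m$, so $\gamma_{ij}\mathcal A_j=\gamma_i\gamma_j\mathcal A_j-\mathcal A_i=-\frac12Z_i$. This is Hermitian, and $\gamma_{ij}^*=\gamma_{ji}$. Therefore
\begin{align*}
|\hD^\lambda\psi|^2-|\hn^\lambda\psi|^2&=\langle\gamma_{ij}\hn^\lambda_j\psi,\hn^\lambda_i\psi\rangle\\
&=\langle\gamma_{ij}\nabla_j\psi,\nabla_i\psi\rangle-\re\langle Z_i\psi,\nabla_i\psi\rangle-\tfrac12\langle\mathcal A_i^*Z_i\psi,\psi\rangle,
\end{align*}
and $-\frac12\mathcal A_i^*Z_i=\frac14(\frac1mW^2-Z_iZ_i)$. By the Lichnerowicz formula, the vector field with components $\re\langle\gamma_{ij}\hn^\lambda_j\psi,\psi\rangle$ has divergence
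\[
\langle\gamma_{ij}\nabla_j\psi,\nabla_i\psi\rangle-\re\langle Z_i\psi,\nabla_i\psi\rangle-\big\langle(\tfrac14R_g+\tfrac12\nabla_iZ_i)\psi,\psi\big\rangle .
\]
Its normal component is $\mathcal B_\lambda(\psi)$, because $\gamma_\nu\gamma_A\nabla_A=D^{\partial K}+H/2$. The divergence theorem concludes the proof.
\end{proof}

\begin{proposition}\label{prop:curv}
In either model,
\begin{equation}\label{curv}
\begin{split}
4\mathcal R_\lambda={}&2(\mu+\gamma_J\sigma_1)+\tfrac{ab}mL_\lambda^2+b(2b-c)\Theta+a(a+1)\lambda^2+2a\gamma_{\nabla\lambda}\sigma_3\\
&+2\Lambda+bm\big(u^2+|w|^2+2u\gamma_w\sigma_1\big)+b(c-z)\Phi^2\\
&-2b(\dv E)\sigma_3+2b(\nabla_i\beta_i)\sigma_2 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
When we square \eqref{ZW}, the mixed terms are commutators of Clifford elements. In $W^2$ only $[\gamma_E,\beta]$ survives. In $Z_iZ_i$ all of them vanish: $[\gamma_i,\beta_i]=0$ by \eqref{cl2}, while $[\gamma_i,\gamma_j]$ and $[\gamma_j,\beta_i]$ are antisymmetric in $i,j$ and are contracted with $\pi_{ij}$. Hence
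\begin{align*}
W^2&=(na\lambda-b\gamma_E)^2+m^2(\tr k)^2+b^2(m-1)^2\beta^2+2b^2(m-1)\gamma_P\sigma_1,\\
Z_iZ_i&=na^2\lambda^2-2ab\lambda\gamma_E+b^2|E|^2+|\pi|^2+b^2\big((m-3)\beta^2+2|B|^2\big).
\end{align*}
As $|\pi|^2=|k|^2+(m-1)(\tr k)^2$, this gives
\[
\tfrac1mW^2-Z_iZ_i=(\tr k)^2-|k|^2+\tfrac nma^2\lambda^2-\tfrac{2ab}m\lambda\gamma_E-\tfrac{m-1}mb^2\Phi^2+2b^2\Theta .
\]
Next,
\[
\nabla_iZ_i=(a\gamma_{\nabla\lambda}-b\dv E)\sigma_3+\gamma_{\dv\pi}\sigma_1+b(\nabla_i\beta_i)\sigma_2 .
\]
We now insert \eqref{constr}, whose electromagnetic terms contribute
\[
bc\big(|E|^2+|B|^2-2\gamma_P\sigma_1\big)=bc(\Phi^2-\Theta).
\]
The result follows from \eqref{cl3} and the identities
\[
bz-\tfrac{m-1}mb^2=\tfrac{ab}m,\qquad\tfrac nma^2-\tfrac{ab}m=a(a+1).\qedhere
\]
\end{proof}

We use two local boundary conditions:
\begin{equation}\label{bc}
\gamma_\nu\sigma_1\psi=\epsilon\psi\quad\text{(chirality)},\qquad\gamma_\nu\sigma_3\psi=-\psi\quad\text{(MIT bag)}.
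\end{equation}
The first is imposed on every horizon, with the sign $\epsilon$ of \eqref{horizon}. The second is imposed on all other boundary components.

\begin{proposition}\label{prop:bdry}
Under either condition in \eqref{bc} we have $\mathcal B_\lambda(\psi)=\frac12\langle(H-Z_\nu)\psi,\psi\rangle$. Moreover, in the two cases respectively,
\begin{align*}
2\mathcal B_\lambda(\psi)&=(H+\epsilon\tr_\Sigma k)|\psi|^2,\\
2\mathcal B_\lambda(\psi)&\geq\Big(H+a\lambda-\big(b^2E_\nu^2+|k(\nu,\cdot)^\top|^2\big)^{1/2}\Big)|\psi|^2 .
\end{align*}
\end{proposition}

\begin{proof}
If $\psi$ is an eigenvector of a Hermitian involution, then $\langle O\psi,\psi\rangle=0$ for every operator $O$ anticommuting with it. This disposes of $D^\Sigma$. Now
\[
Z_\nu=a\lambda\gamma_\nu\sigma_3-bE_\nu\sigma_3-(\tr_\Sigma k)\gamma_\nu\sigma_1+k_{\nu A}\gamma_A\sigma_1+b\beta_\nu\sigma_2 ,
\]
and $\beta_\nu$ commutes with $\gamma_\nu$. All terms but the third anticommute with $\gamma_\nu\sigma_1$. The third and fifth anticommute with $\gamma_\nu\sigma_3$, and the sum of the second and fourth has square $b^2E_\nu^2+|k(\nu,\cdot)^\top|^2$.
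\end{proof}

\section{The massive vector case}\label{sec:proca}

Throughout this section we assume the hypotheses of Theorem \ref{thmA}. Define the Hermitian endomorphism
\[
N=u+\gamma_w\sigma_1-\sigma_3 .
\]

\begin{proposition}\label{prop:sq}
With $z_*=2$, there holds
\begin{equation}\label{sq}
\begin{split}
4\mathcal R_\lambda={}&2(\mu+\gamma_J\sigma_1)+bmN^2+\tfrac{ab}mL_\lambda^2+b(z-z_*)\Theta\\
&+a(a+1)(\lambda^2-1)+2a\gamma_{\nabla\lambda}\sigma_3 .
\end{split}
\end{equation}
Consequently, for some $\kappa=\kappa(n,z)>0$,
\begin{equation}\label{pos}
4\mathcal R_\lambda\geq\kappa(N^2+L_\lambda^2)+a\big((a+1)(\lambda^2-1)-2|d\lambda|\big).
\end{equation}
\end{proposition}

\begin{proof}
Here $c=z$, and \eqref{gaussP} gives $\dv E=mu$ and $\nabla_i\beta_i=0$. Since $\gamma_w\sigma_1$ anticommutes with $\sigma_3$,
\[
N^2=u^2+|w|^2+1+2u\gamma_w\sigma_1-2u\sigma_3 .
\]
So the last two lines of \eqref{curv} equal $bmN^2+2\Lambda-bm=bmN^2-a(a+1)$. This proves \eqref{sq}.

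The first term of \eqref{sq} is nonnegative by the interior DEC, which gives \eqref{pos} when $\Theta=0$. Otherwise $z\leq z_*$, and we write
\begin{equation}\label{split}
\tfrac amL_\lambda^2+(z-z_*)\Theta=(z_*-z)(L_\lambda^2-\Theta)+\big(\tfrac am+z-z_*\big)L_\lambda^2 .
\end{equation}
The first summand is nonnegative by \eqref{cl3}, and $\frac am+z-z_*=\frac nm(z-1)>0$.
\end{proof}

For a spinor $\psi\in H^1_{\mathrm{loc}}$ satisfying \eqref{bc} along $\partial M$, put
\[
Q(\psi)=\int_M\big(|\hn\psi|^2+\langle\mathcal R\psi,\psi\rangle\big)+\frac12\int_{\partial M}\langle(H-Z_\nu)\psi,\psi\rangle\in[0,\infty].
\]
All the integrands are nonnegative, by \eqref{pos} and Proposition \ref{prop:bdry}.

On $\Mx$, apply the Gram--Schmidt process to $(e^{-s}\partial_{x^1},\dots,e^{-s}\partial_{x^m},\partial_s)$. This yields a $g$-orthonormal frame with $e_n=\nu$. As $M$ is periodically spin, the frame trivializes $\mathbb S$ over $\Mx$. Let $\Pi=\frac14(1+\gamma_n)(1+\sigma_3)$, a projection whose rank is a quarter of that of $\mathbb S$. By Definition \ref{def:asy} and \eqref{conn}, up to errors $O(e^{-\tau s})$,
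\begin{equation}\label{asy}
\begin{gathered}
N\Pi=L\Pi=0,\qquad N^2+L^2=2(1-\sigma_3)+2(1-\gamma_n)\geq4(1-\Pi),\\
\mathcal A_A\Pi=-\tfrac12\gamma_A\Pi,\qquad\mathcal A_n\Pi=-\tfrac z2\Pi .
\end{gathered}
\end{equation}

Fix a constant unit spinor $\phi$ with $\Pi\phi=\phi$. Let $\psi_\phi$ be a smooth spinor, supported in the interior of $\Mx$, which equals $e^{zs/2}\phi$ for large $s$.

\begin{lemma}\label{lem:test}
The limit \eqref{energy} exists, $Q(\psi_\phi)$ is finite, and
\begin{equation}\label{test}
Q(\psi_\phi)=\tfrac14\mathcal E+\|\hD\psi_\phi\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The connection coefficients of our frame differ from those of $g_0$ by $O(e^{-\tau s})$. Hence, up to errors $O(e^{(z/2-\tau)s})$, we have $\nabla_n\psi_\phi=\frac z2\psi_\phi$ and $\nabla_A\psi_\phi=\frac12\gamma_A\gamma_n\psi_\phi=\frac12\gamma_A\psi_\phi$. Together with \eqref{asy} and \eqref{sq}, this gives
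\[
|\hn\psi_\phi|^2=O(e^{(z-2\tau)s}),\qquad\langle\mathcal R\psi_\phi,\psi_\phi\rangle=\tfrac12e^{zs}\mu+O(e^{(z-2\tau)s}).
\]
Both functions are integrable, since $2\tau>z+m$.

Along $T_r$, for large $r$, we have $\gamma_\nu\psi_\phi=\sigma_3\psi_\phi=\psi_\phi$. As in the proof of Proposition \ref{prop:bdry}, we obtain the exact formula
\[
\mathcal B(\psi_\phi)=-\tfrac12e^{zs}(a-bE_\nu-H).
\]
It remains to apply \eqref{int} on $[s_0,r]\times T$ and let $r\to\infty$.
\end{proof}

We next correct $\psi_\phi$ to a harmonic spinor. The function $\lambda$ was introduced for this step, in order to avoid any assumption on the other ends.

\begin{proposition}\label{prop:solve}
Let $\eta\in L^2(M,\mathbb S)$ be smooth. There exists $\varphi\in H^1_{\mathrm{loc}}\cap L^2(\Mx)$, satisfying \eqref{bc} along $\partial M$, such that
\[
\hD\varphi=-\eta,\qquad Q(\varphi)\leq\|\eta\|^2_{L^2}.
\]
\end{proposition}

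\begin{proof}
By completeness there is a smooth proper function $\rho\geq0$ with $|d\rho|\leq1$. Take regular values $\rho_j\to\infty$ exceeding $\max_{\partial M}\rho$, and set $M_j=\{\rho\leq\rho_j\}$ and $\Sigma_j=\{\rho=\rho_j\}$. For $\ell_j>\rho_j$ define, on $M_j$,
\[
\lambda_j=\coth\big(\tfrac{a+1}4(\ell_j-\rho)\big).
\]
Then $\lambda_j>1$, $2|d\lambda_j|\leq\frac{a+1}2(\lambda_j^2-1)$, and $\lambda_j\to1$ in $C^1_{\mathrm{loc}}$. By \eqref{pos},
\begin{equation}\label{posj}
4\mathcal R_{\lambda_j}\geq\kappa(N^2+L_{\lambda_j}^2)+\tfrac12a(a+1)(\lambda_j^2-1)>0 .
\end{equation}
We impose \eqref{bc} on $\partial M$ and the MIT bag condition on $\Sigma_j$. By Proposition \ref{prop:bdry}, we may take $\ell_j$ so close to $\rho_j$ that $\mathcal B_{\lambda_j}(\psi)\geq|\psi|^2$ on $\Sigma_j$.

The operator $\ii\sigma_2\gamma_i\nabla_i$ is formally selfadjoint and of Dirac type. The Hermitian involutions in \eqref{bc} anticommute with its normal symbol $\gamma_\nu\sigma_2$ and commute with its tangential symbols $\gamma_A\sigma_2$. Such involutions define selfadjoint elliptic boundary conditions \cite{BB}: on a compact manifold, the operator is Fredholm of index zero from the constrained $H^1$ space to $L^2$, and smooth data give smooth solutions. The same then holds for $\ii\sigma_2\hD^{\lambda_j}$, which differs by a term of order zero. This operator is injective by \eqref{int} and \eqref{posj}, hence bijective.

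Let $\varphi_j$ solve $\hD^{\lambda_j}\varphi_j=-\eta$ on $M_j$. Then
\begin{equation}\label{enj}
\int_{M_j}\big(|\hn^{\lambda_j}\varphi_j|^2+\langle\mathcal R_{\lambda_j}\varphi_j,\varphi_j\rangle\big)+\int_{\partial M_j}\mathcal B_{\lambda_j}(\varphi_j)\leq\|\eta\|^2_{L^2},
\end{equation}
and every integrand is nonnegative. The differences $\hn^\lambda-\hn$ and $L_\lambda-L$ are bounded by a constant times $\lambda-1$, and $(\lambda-1)^2\leq\lambda^2-1$. So \eqref{posj} and \eqref{enj} give, with $C$ independent of $j$,
\begin{equation}\label{unif}
\int_{M_j}\big(|\hn\varphi_j|^2+|N\varphi_j|^2+|L\varphi_j|^2\big)+\int_{\Sigma_j}|\varphi_j|^2\leq C .
\end{equation}

On $\Mx$ we have $\dv\nu=m+o(1)$, and $\mathcal A_n$ is bounded. By \eqref{asy}, any spinor $\varphi$ satisfies
\begin{align*}
\dv(|\varphi|^2\nu)&=|\varphi|^2\dv\nu+2\re\langle\hn_n\varphi-\mathcal A_n\varphi,\varphi\rangle\\
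&\geq(m+z-o(1))|\varphi|^2-C|\varphi|\big(|\hn\varphi|+|N\varphi|+|L\varphi|\big).
\end{align*}
Hence there is $s_1$ such that, for $s\geq s_1$,
\[
|\varphi|^2\leq\dv(|\varphi|^2\nu)+C\big(|\hn\varphi|^2+|N\varphi|^2+|L\varphi|^2\big).
\]
Integrate this for $\varphi_j$ over $M_j\cap\{s\geq s_1\}$, with $j$ large. The flux through $T_{s_1}$ is nonpositive, and the flux through $\Sigma_j$ is controlled by \eqref{unif}. Thus $\varphi_j$ is bounded in $L^2(M_j\cap\{s\geq s_1\})$.

Let $K$ be a smooth compact connected domain containing an open set $O\subset\{s>s_1\}$. A $\hn$-parallel spinor on $K$ which vanishes on $O$ is zero, so Rellich's theorem yields
\[
\|\varphi\|_{H^1(K)}\leq C_K\big(\|\hn\varphi\|_{L^2(K)}+\|\varphi\|_{L^2(O)}\big).
\]
A subsequence of $\varphi_j$ therefore converges weakly in $H^1_{\mathrm{loc}}$, and strongly in $L^2_{\mathrm{loc}}$ and $L^2(\partial M)$. The limit $\varphi$ lies in $L^2(\Mx)$, satisfies \eqref{bc}, and solves $\hD\varphi=-\eta$. Restricting \eqref{enj} to a compact set, passing to the limit, and then exhausting $M$ gives $Q(\varphi)\leq\|\eta\|_{L^2}^2$.
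\end{proof}

\begin{theorem}\label{thm:witten}
For each $\phi$ as above there is a spinor $\psi$ satisfying \eqref{bc}, with $\psi-\psi_\phi\in L^2(\Mx)$, such that
\begin{equation}\label{witten}
\tfrac14\mathcal E\geq Q(\psi)\geq\int_M\Big(|\hn\psi|^2+\tfrac\kappa4|N\psi|^2+\tfrac\kappa4|L\psi|^2\Big).
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:solve} to $\eta=\hD\psi_\phi$, and set $\psi=\psi_\phi+\varphi$. Let $Q(\cdot,\cdot)$ be the real bilinear form associated with $Q$. Choose cutoffs $\zeta_r$ on $\Mx$ which equal $1$ for $s\leq r$, vanish for $s\geq r+1$, and have uniformly bounded gradients. The supports of $\psi_\phi$ and $\zeta_r\varphi$ meet in a compact subset of the interior of $\Mx$. So the polarization of \eqref{int} has no boundary term:
\[
Q(\psi_\phi,\zeta_r\varphi)=\re\int_{\Mx}\langle\eta,\hD(\zeta_r\varphi)\rangle .
\]
The terms containing $d\zeta_r$ tend to zero as $r\to\infty$, because $\varphi$ and $\hn\psi_\phi$ lie in $L^2(\Mx)$. The others converge by the Cauchy--Schwarz inequality for $Q$ and dominated convergence. Thus $Q(\psi_\phi,\varphi)=-\|\eta\|^2$, and \eqref{test} gives
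\[
Q(\psi)\leq\big(\tfrac14\mathcal E+\|\eta\|^2\big)-2\|\eta\|^2+\|\eta\|^2=\tfrac14\mathcal E .
\]
The second inequality in \eqref{witten} follows from \eqref{pos}.
\end{proof}

This proves that $\mathcal E\geq0$. Suppose from now on that $\mathcal E=0$. Letting $\phi$ run through a basis of the range of $\Pi$, we obtain a space $\mathcal P$ of smooth spinors satisfying \eqref{bc} and
\begin{equation}\label{bps}
\hn\psi=0,\qquad L\psi=0,\qquad N\psi=0 .
\end{equation}
No nontrivial combination of the $\psi_\phi$ lies in $L^2(\Mx)$. Hence $\dim\mathcal P=\frac14\operatorname{rank}\mathbb S$. As these spinors are parallel, $\mathcal P$ evaluates injectively at each point $p$, onto a subspace $\mathcal P_p$.

It is convenient to rewrite \eqref{bps} covariantly. Give the bundle $\mathbb T=\mathbb Re_0\oplus TM$ the Lorentzian metric for which $e_0$ is a future unit normal to $TM$, and the metric connection
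\[
\bn_Xe_0=k(X,\cdot),\qquad\bn_XY=\nabla_XY+k(X,Y)e_0 .
\]
The fields $E$ and $B$ assemble into a two-form $F$ on $\mathbb T$. Set
\[
\Gamma(e_0)=\sigma_3,\qquad\Gamma(e_i)=-\ii\gamma_i\sigma_2 .
\]
Then $\Gamma(Y)^2=-\langle Y,Y\rangle$, and $\sigma_1$ anticommutes with every $\Gamma(Y)$. Both $\Gamma$ and $\sigma_1$ are parallel for the spinor connection $\bn_i=\nabla_i+\frac12k_{ij}\gamma_j\sigma_1$. We extend $\Gamma$ to two-forms by $\Gamma(X\wedge Y)=\frac12[\Gamma(X),\Gamma(Y)]$, so that $\Gamma(F)=-\gamma_E\sigma_1+\ii\beta$. By \eqref{conn}, the first two equations in \eqref{bps} become
\begin{equation}\label{cov}
2\bn_X\psi=\sigma_1\Gamma(X)\psi-b\,\Gamma(\iota_XF)\psi,\qquad\Gamma(F)\psi=-\sigma_1\psi .
\end{equation}

\begin{lemma}\label{lem:faith}
Let $U,\xi\in\mathbb T_p$ be orthonormal, with $U$ timelike and future directed. The space
\[
\mathcal P(U,\xi)=\{\psi\in\mathbb S_p:\ \Gamma(U)\psi=\psi=\sigma_1\Gamma(\xi)\psi\}
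\]
has dimension $\frac14\operatorname{rank}\mathbb S$. If $G$ is a two-form on $\mathbb T_p$, $t\in\mathbb R$, and $\Gamma(G)+t$ annihilates $\mathcal P(U,\xi)$, then $G=0$ and $t=0$.
\end{lemma}

\begin{proof}
The spin group of $\mathbb T_p$ commutes with $\sigma_1$, so we may assume that $U=e_0$ and $\xi=e_n$. Then $\mathcal P(U,\xi)=\{\sigma_3=1,\ \gamma_n=1\}$, which has the stated dimension.

Split $\Gamma(G)+t$ into four parts, spanned respectively by $\gamma_n\sigma_1$, by the $\gamma_A\sigma_1$, by the $\gamma_A\gamma_n$, and by the $\gamma_{AB}$ and $1$. These parts map $\mathcal P(U,\xi)$ into the four different joint eigenspaces of $\sigma_3$ and $\gamma_n$, so each annihilates it. The first three are invertible unless their coefficients vanish. For the last, the doubling in $S$ makes $\mathcal P(U,\xi)$ isomorphic to $(S_0)_p$ as a module for the $\gamma_{AB}$. On that space $1$ and the $\gamma_{AB}$, $A<B$, are orthogonal for the trace inner product.
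\end{proof}

\begin{lemma}\label{lem:frame}
There are orthonormal sections $U,\xi$ of $\mathbb T$, with $U=ue_0-w$ timelike and future directed, such that $\mathcal P_p=\mathcal P(U,\xi)$ for all $p$ and $F=U\wedge\xi$.
\end{lemma}

\begin{proof}
Let $0\neq\psi\in\mathcal P$. Since $\sigma_3N=\Gamma(U)-1$, we have $\Gamma(U)\psi=\psi$. Hence $U$ is a unit timelike vector. It is future directed near infinity, and so everywhere.

Write $F=U\wedge\xi+F'$, with $\xi\perp U$ and $\iota_UF'=0$. The operators $\Gamma(U)\Gamma(\xi)$ and $\sigma_1$ anticommute with $\Gamma(U)$, whereas $\Gamma(F')$ commutes with it. So the second equation in \eqref{cov} splits into
\[
\Gamma(U)\Gamma(\xi)\psi=-\sigma_1\psi,\qquad\Gamma(F')\psi=0 .
\]
The first gives $\sigma_1\Gamma(\xi)\psi=\psi$, whence $\langle\xi,\xi\rangle=1$. By dimension, $\mathcal P_p=\mathcal P(U,\xi)$. Lemma \ref{lem:faith} then gives $F'=0$.
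\end{proof}

We can now finish the proof of Theorem \ref{thmA}. On a horizon, \eqref{bc} forces $\langle\sigma_3\psi,\psi\rangle=0$. But $\sigma_3\Gamma(U)$ is positive definite, so $\langle\sigma_3\psi,\psi\rangle=\langle\sigma_3\Gamma(U)\psi,\psi\rangle>0$ for $0\neq\psi\in\mathcal P$. Hence there are no horizons.

Decompose each $X\in TM$ as $X=\vartheta^0(X)U+\vartheta^n(X)\xi+X^\perp$, with $X^\perp$ orthogonal to $U$ and $\xi$, and put
\[
\Xi(X)=z\,\vartheta^0(X)U+X^\perp .
\]
We have $\iota_XF=-\vartheta^0(X)\xi-\vartheta^n(X)U$, while $\Gamma(U)\psi=\psi$ and $\Gamma(\xi)\psi=\sigma_1\psi$ for $\psi\in\mathcal P$. The first equation in \eqref{cov} thus reads
\[
2\bn_X\psi=z\,\vartheta^n(X)\psi+\Gamma(\xi)\Gamma(\Xi(X))\psi .
\]
Consider the metric connection on $\mathbb T$ given by
\begin{equation}\label{prime}
\nabla'_XY=\bn_XY-\langle Y,\xi\rangle\,\Xi(X)+\langle Y,\Xi(X)\rangle\,\xi .
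\end{equation}
Its lift to $\mathbb S$ is $\nabla'_X=\bn_X-\frac12\Gamma(\xi)\Gamma(\Xi(X))$. Hence
\[
\nabla'\psi=\tfrac z2\,\vartheta^n\otimes\psi\qquad\text{for all }\psi\in\mathcal P .
\]
Taking the curvature and applying Lemma \ref{lem:faith}, we see that $\nabla'$ is flat.

Differentiating $\Gamma(U)\psi=\psi$ gives $\Gamma(\nabla'_XU)\psi=0$. Since $\nabla'_XU\perp U$, this forces $\nabla'U=0$. Then $\nabla'_X\xi\perp U$ as well, and differentiating $\sigma_1\Gamma(\xi)\psi=\psi$ gives $\nabla'\xi=0$.

On the universal cover $\widetilde M$, complete $U,\xi$ to a $\nabla'$-parallel orthonormal frame $(U,\xi,\varepsilon_A)$, and let $\vartheta^A(X)=\langle X,\varepsilon_A\rangle$. For vector fields $X,Y$ tangent to $\widetilde M$, the expression $\langle Y,\Xi(X)\rangle$ is symmetric and $\bn$ is torsion free. So \eqref{prime} gives
\[
\nabla'_XY-\nabla'_YX-[X,Y]=\vartheta^n(X)\,\Xi(Y)-\vartheta^n(Y)\,\Xi(X).
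\]
In components,
\[
d\vartheta^n=0,\qquad d\vartheta^0=z\,\vartheta^n\wedge\vartheta^0,\qquad d\vartheta^A=\vartheta^n\wedge\vartheta^A .
\]
Hence there are functions $\mathsf t,\mathsf s,\mathsf x^A$ on $\widetilde M$ with
\[
\vartheta^n=d\mathsf s,\qquad\vartheta^0=e^{z\mathsf s}d\mathsf t,\qquad\vartheta^A=e^{\mathsf s}d\mathsf x^A .
\]
The map $\mathcal I=(\mathsf t,\mathsf s,\mathsf x):\widetilde M\to\Lif$ satisfies $\mathcal I^*\overline g_0=g$.

Sending $(U,\xi,\varepsilon_A)$ to $(e^{-zs}\partial_t,\partial_s,e^{-s}\partial_{x^A})$ extends $d\mathcal I$ to an isometry of $\mathbb T$ onto $\mathcal I^*T\Lif$. By \eqref{prime},
\[
\bn_XU=z\vartheta^0(X)\xi,\qquad\bn_X\xi=\Xi(X),\qquad\bn_X\varepsilon_A=-\vartheta^A(X)\xi ,
\]
and these are the equations of the Levi-Civita connection of $\overline g_0$ in that frame. Therefore $k$ is the second fundamental form of $\mathcal I$. The isometry carries $F=U\wedge\xi$ to $e^{zs}ds\wedge dt$, and it carries the covector $-\langle U,\cdot\rangle$, whose components are $(u,w)$, to $e^{zs}dt$. So $\mathcal I$ induces all the data.

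Finally, let $\partial M=\emptyset$. The map $(\mathsf s,\mathsf x)$ pulls the hyperbolic metric $g_0$ back to $g+(\vartheta^0)^2$, which is complete. It is thus a covering of $\mathbb R^n$, hence a diffeomorphism, and $\mathcal I(\widetilde M)$ is an entire graph. The proof of Theorem \ref{thmA} is complete.

\section{The dilaton case}\label{sec:dil}

Assume now the hypotheses of Theorem \ref{thmB}. We keep the connection $\hn^\lambda$ and replace $N$ by
\[
N=u\sigma_1+\gamma_w-\Phi .
\]

\begin{proposition}
The identity \eqref{sq} holds with $z_*=m+2$, and so does the inequality \eqref{pos}.
\end{proposition}

\begin{proof}
Here $c=z+m$, so that $2b-c=z-z_*$. By \eqref{gaussD} and \eqref{cl1},
\[
2\dv E=m\{\gamma_w,\gamma_E\},\qquad2\nabla_i\beta_i=-2m\,w_i\beta_i=-m\{\gamma_w,\beta\},
\]
where braces denote anticommutators. The last line of \eqref{curv} is therefore $-bm\{\gamma_w,\Phi\}$. As $\sigma_1$ anticommutes with $\Phi$,
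\[
N^2=u^2+|w|^2+2u\gamma_w\sigma_1+\Phi^2-\{\gamma_w,\Phi\}.
\]
So the last two lines of \eqref{curv} equal $bmN^2+2\Lambda=bmN^2-a(a+1)$, which proves \eqref{sq}. If $\Theta=0$, then \eqref{pos} is immediate. Otherwise it follows from \eqref{split}, since $z\leq z_*$ and
\[
\tfrac am+z-z_*=\tfrac nm\big(z-m-\tfrac1n\big)>0 .\qedhere
\]
\end{proof}

On $\Mx$ we now have $N=\gamma_n(1-\sigma_3)+O(e^{-\tau s})$, so \eqref{asy} remains valid. Lemma \ref{lem:test}, Proposition \ref{prop:solve} and Theorem \ref{thm:witten} use $N$ only through \eqref{sq}, \eqref{pos} and \eqref{asy}. They hold with the same proofs, and so $\mathcal E\geq0$.

If $\mathcal E=0$, we obtain as before a space $\mathcal P$ of solutions of \eqref{bps} and \eqref{cov}. Lemma \ref{lem:frame} is replaced by the following.

\begin{lemma}
There are orthonormal sections $U,\xi$ of $\mathbb T$, with $U$ timelike and future directed and $\xi=-ue_0+w$, such that $\mathcal P_p=\mathcal P(U,\xi)$ for all $p$ and $F=U\wedge\xi$.
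\end{lemma}

\begin{proof}
Let $0\neq\psi\in\mathcal P$. Since $\sigma_3(N+L)=\sigma_1\Gamma(\xi)-1$, we have $\sigma_1\Gamma(\xi)\psi=\psi$. Hence $\langle\xi,\xi\rangle=1$.

Write $F=U\wedge\xi+F'$, with $U\perp\xi$ and $\iota_\xi F'=0$. The involution $\sigma_1\Gamma(\xi)$ anticommutes with $\Gamma(U)\Gamma(\xi)$ and with $\sigma_1$, and it commutes with $\Gamma(F')$. So the second equation in \eqref{cov} splits into
\[
\Gamma(U)\Gamma(\xi)\psi=-\sigma_1\psi,\qquad\Gamma(F')\psi=0 .
\]
As $\Gamma(\xi)\psi=\sigma_1\psi$, the first gives $\Gamma(U)\psi=\psi$. Thus $U$ is a unit timelike vector. It is close to $e_0$ near infinity, hence future directed everywhere. We conclude by Lemma \ref{lem:faith}, as before.
\end{proof}

The remainder of Section \ref{sec:proca} now applies without change. It excludes horizons and produces an immersion $\mathcal I=(\mathsf t,\mathsf s,\mathsf x)$ inducing $g$, $k$, $E$ and $B$. Here $\vartheta^n=w=d\chi$, so we may take $\mathsf s=\chi$. The normal derivative of $s$ along $\mathcal I$ is $\langle\xi,e_0\rangle=u$. Hence $\mathcal I$ also induces the dilaton data, and Theorem \ref{thmB} follows.

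\end{document}
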